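\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Barrow Entropy and Modified Friedmann Equations from Einstein Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrow entropy, $S\propto A^{1+\delta/2}$, together with the first
law of thermodynamics on the apparent horizon, leads to the
Friedmann equation $(H^2+k/a^2)^{1-\delta/2}=8\pi G_{\rm eff}\rho/3$.
This derivation assumes the entropy, the first law and the range
$0\leq\delta\leq1$, and it gives no field equations for less
symmetric spacetimes. We obtain all three inputs from a covariant
action whose field equations are of second order for every
geometry. The Universe is the common boundary of a family of
five-dimensional Einstein spaces, whose curvature scales $\mu$
carry the positive weight $\mu^{-\delta}d\mu$. The junction
condition is exactly the modified Friedmann equation, for any
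spatial curvature, and Barrow entropy is exactly the total
Bekenstein-Hawking entropy of the five-dimensional horizons. We
determine all entropies that come from positive weights, and find
that a power law does so if and only if $0\leq\delta\leq1$. Finitely
many spaces give the same dynamics to any accuracy on any bounded
range of scales. Around de Sitter space there is no ghost or
tachyon, and the first law holds for perturbations without any
symmetry. Scalar stability on other backgrounds is left open.
\end{abstract}
\maketitle

\section{Introduction\label{Intro}}

Barrow modeled a horizon roughened by quantum gravity as a
self-similar hierarchy of ever smaller spheres \cite{Barrow}. He was
led to the entropy
\begin{equation}\label{S}
S_h=\left(\frac{A}{A_0}\right)^{1+\delta/2},\qquad 0\leq\delta\leq1,
\end{equation}
where $A$ is the area of the smooth horizon and $A_0$ is of the order
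of the Planck area. The value $\delta=0$ gives the area law, and at
$\delta=1$ the entropy grows like a volume. The many cosmological
applications of (\ref{S}) are reviewed in \cite{Review}.

Most of them rest on the relation between horizon thermodynamics and
gravitational dynamics \cite{Jac,CaiKim,Akbar}. Saridakis applied it
to Barrow entropy in a flat Friedmann-Robertson-Walker (FRW)
universe \cite{Sar}. Sheykhi \cite{Shey} imposed $dE=T_hdS_h+WdV$ on
the apparent horizon and found, for any spatial curvature,
\begin{eqnarray}
&&\left(H^2+\frac{k}{a^2}\right)^{1-\delta/2}
=\frac{8\pi G_{\rm eff}}{3}\rho,\label{Fried}\\
&&G_{\rm eff}=\frac{A_0}{4}\,\frac{2-\delta}{2+\delta}
\left(\frac{A_0}{4\pi}\right)^{\delta/2}.\label{Geff}
\end{eqnarray}
He also examined the generalized second law, and recovered
(\ref{Fried}) from Padmanabhan's emergence of space \cite{Pad}. The
method says nothing about anisotropy, gravitational waves or
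stability. For these one needs an action.

Several actions have been proposed. An $f(R)$ Lagrangian can be
reconstructed from the entropy \cite{Anand}, but its cosmological
equations are of fourth order and differ from (\ref{Fried}). The
correspondence with $F(T)$ and $F(Q)$ gravity \cite{NO} concerns flat
universes. The strongest results known to us come from
non-polynomial quasi-topological gravity. It yields a Friedmann
equation with an arbitrary function of $H^2+k/a^2$
\cite{Bueno,BM1}, and a first law on spherical horizons \cite{BM2}.
However, the two such Lagrangians examined in \cite{PM} have fourth
order equations on generic Bianchi I spacetimes, and they are not
smooth at FRW. Since the function is arbitrary, these theories also
do not explain the range of $\delta$.

In the present work we derive (\ref{S}) and (\ref{Fried}) exactly from
Einstein gravity with the ordinary area law. The price is an extra
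dimension with many branches. In return, the field equations are of
second order without any symmetry assumption, and the linear theory
around de Sitter space is regular and free of ghosts. The range
$0\leq\delta\leq1$ follows from the positivity of the Newton constants
of the branches.

The closest earlier works are those of Cai and Cao \cite{CaiCao} and
of Sheykhi, Wang and Cai \cite{SWC}. They showed that the entropy of a
Randall-Sundrum (RS) \cite{RS} or Dvali-Gabadadze-Porrati brane
involves the area of the apparent horizon extended into the bulk. For a
flat bulk it scales as $A^{3/2}$, so the endpoint $\delta=1$ is
contained in \cite{SWC}. A single bulk of that kind never gives an
exact power law with $0<\delta<1$. Several bulks sharing one brane
were studied in \cite{Cacc,Shen,Guo}, where the junction condition
and Kaluza-Klein modes can be found. Writing a fractional power as a
positive superposition is familiar from modified graviton
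propagators and unparticles \cite{Dvali,Steph}. Our contribution is
to superpose the nonlinear bulk geometries themselves, to find the
unique weight that gives Barrow cosmology, and to establish the
properties of the resulting theory. We set $\hbar=k_B=1$ and the speed
of light to one.

The plan is as follows. Section \ref{Action} gives the action and the
Friedmann equations. Section \ref{Area} computes the entropy and
classifies the entropies that can occur. Section \ref{Finite} treats
finitely many bulks, and section \ref{GSL} the second law and the
emergence of space. Section \ref{Pert} deals with perturbations. Our
conclusions are in the last section.

\section{Modified Friedmann Equations Based on a Covariant Action\label{Action}}

Let matter live on a four-dimensional spacetime $(\Sigma,g_{ab})$, the
brane. Let $\Sigma$ be the common timelike boundary of a family of
five-dimensional spacetimes $(M_\mu,{\cal G}_{AB})$, $\mu\geq0$, all of
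which induce the same metric $g_{ab}$. As in \cite{Shen}, we call them
pages. The action is
\begin{eqnarray}
I&=&\frac{1}{16\pi}\int d\nu(\mu)\bigg[\int_{M_\mu}\!\sqrt{-{\cal G}}\,
({\cal R}+12\mu^2)\nonumber\\
&&\qquad\qquad+2\int_\Sigma\sqrt{-g}\,(K-3\mu)\bigg]\nonumber\\
&&+\frac{\gamma}{16\pi}\int_\Sigma\sqrt{-g}\,R+I_m .\label{I}
\end{eqnarray}
Here $K_{ab}$ is the extrinsic curvature of $\Sigma$ in the page, taken
with the outward normal. The term $3\mu$ is the RS tension, and any
further tension is included in the matter action $I_m$. For finitely
many pages with Newton constants $G_j$, the symbol $\int d\nu$ means
$\sum_j G_j^{-1}$. In general $\nu$ is a measure, and we require
\begin{equation}\label{pos}
\gamma\geq0,\qquad \nu\geq0,\qquad \int\frac{d\nu}{1+\mu}<\infty,
\end{equation}
with $\gamma$ and $\nu$ not both zero. Variation gives
${\cal R}_{AB}=-4\mu^2{\cal G}_{AB}$ in each page, and the junction
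condition
\begin{equation}\label{J}
\gamma G_{ab}+\int d\nu\,(K_{ab}-Kg_{ab}+3\mu g_{ab})=8\pi T_{ab}.
\end{equation}
The Codazzi equation then implies $\nabla^aT_{ab}=0$.

Now take $g_{ab}$ to be an FRW metric, with spatial line element
$d\Sigma_k^2=d\chi^2/(1-k\chi^2)+\chi^2d\Omega^2$, and put
\begin{equation}
X=H^2+\frac{k}{a^2}=\frac{1}{r_A^2}>0,
\end{equation}
where $r_A$ is the apparent horizon radius. Let each page be in its
vacuum, with constant curvature $-\mu^2$. Denote the spatial and
temporal eigenvalues of $K^a{}_b$ by $\kappa$ and $\kappa_t$. The Gauss
equations are
\begin{equation}\label{Gauss}
\kappa^2=X+\mu^2,\qquad \kappa\kappa_t=\frac{\ddot a}{a}+\mu^2 .
\end{equation}
They imply the Codazzi equation $\dot\kappa=H(\kappa_t-\kappa)$, so the
same FRW metric embeds in every page. We always take the normal
branch, $\kappa>0$. In Gaussian normal coordinates the page metric is
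\cite{BDEL}
\begin{eqnarray}
&&ds^2=dy^2-n^2dt^2+a^2b^2d\Sigma_k^2,\label{page}\\
&&b=\cosh\mu y-\frac{\kappa}{\mu}\sinh\mu y,\nonumber\\
&&n=\cosh\mu y-\frac{\kappa_t}{\mu}\sinh\mu y,\nonumber
\end{eqnarray}
with the brane at $y=0$, the page at $y>0$, and the obvious limit at
$\mu=0$.

Since $K^t{}_t-K=-3\kappa$ and $G^t{}_t=-3X$, the $tt$ component of
(\ref{J}) for a perfect fluid is
\begin{equation}\label{F}
F(X)\equiv\gamma X+\int d\nu\left(\sqrt{X+\mu^2}-\mu\right)
=\frac{8\pi}{3}\rho .
\end{equation}
By (\ref{pos}) the integral converges, $F(0)=0$, and
\begin{equation}\label{Fp}
F'(X)=\gamma+\frac12\int\frac{d\nu}{\sqrt{X+\mu^2}}>0 .
\end{equation}
Subtract the $tt$ component from a spatial one, and use
$\kappa_t-\kappa=(\dot H-k/a^2)/\kappa$. This gives the remaining
equation,
\begin{equation}\label{F2}
F'(X)\left(\dot H-\frac{k}{a^2}\right)=-4\pi(\rho+p).
\end{equation}

The key step is the choice of weight. The Beta integral
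\begin{equation}\label{B}
B(z)\equiv\int_0^\infty\frac{x^{-z}\,dx}{\sqrt{1+x^2}}
=\frac{1}{2\sqrt\pi}\,\Gamma\!\left(\frac z2\right)
\Gamma\!\left(\frac{1-z}{2}\right)
\end{equation}
converges absolutely just for $0<{\rm Re}\,z<1$. For $0<\delta<1$ we
take
\begin{equation}\label{nu}
\gamma=0,\qquad d\nu=c\,\mu^{-\delta}d\mu,\qquad
c=\frac{2-\delta}{B(\delta)\,G_{\rm eff}} .
\end{equation}
This satisfies (\ref{pos}). Substituting $\mu=x\sqrt X$ in (\ref{Fp})
gives $F'=(1-\delta/2)X^{-\delta/2}/G_{\rm eff}$, and hence
\begin{equation}\label{FB}
F(X)=\frac{X^{1-\delta/2}}{G_{\rm eff}} .
\end{equation}
For $\delta=0$ we obtain (\ref{FB}) from $\nu=0$ and
$\gamma=1/G_{\rm eff}$. For $\delta=1$ we obtain it from $\gamma=0$ and
one flat page of weight $1/G_{\rm eff}$. In every case (\ref{F}) is
exactly Eq. (\ref{Fried}), and (\ref{F2}) is the second Friedmann
equation of \cite{Shey}.

We can also control the effect of leaving the vacuum. By the bulk
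Birkhoff theorem \cite{BCG}, the general page with FRW symmetry has
one more constant $C_\mu$, and $\kappa^2=X+\mu^2-C_\mu/a^4$. Suppose
$|C_\mu|\leq C$, and let $X_*$ solve $F(X_*)=8\pi\rho/3$. The $tt$
equation reads $\gamma X+\int d\nu(\kappa-\mu)=F(X_*)$. If
$X>X_*+C/a^4$, every term on the left exceeds the corresponding term
on the right. If $X<X_*-C/a^4$, every term is smaller. Therefore
\begin{equation}
|X-X_*|\leq C/a^4 .
\end{equation}

In summary, the action (\ref{I}) with weight (\ref{nu}) reproduces
Barrow cosmology for any $k$ and any fluid with $\rho>0$. Excited
pages change $H^2$ by at most a radiation-like term.

\section{Barrow Entropy as a Horizon Area\label{Area}}

No thermodynamics has been used so far. We now compute the entropy
from the area law, extending the apparent horizon into each page as
in \cite{CaiCao}.

A prime on a function of $y$ denotes $\partial_y$. From (\ref{page}) and
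(\ref{Gauss}),
\begin{equation}\label{bprop}
b'^2=X+\mu^2b^2,\qquad \partial_t(ab)=\dot a\,n .
\end{equation}
Thus $b$ decreases from $1$ to a simple zero at a finite distance
$y_h$. When interpreting the entropy as an area we assume
$\rho+p\geq0$. Then $\kappa_t\leq\kappa$ by (\ref{F2}), so $n\geq b$ and
the coordinates are regular for $0\leq y<y_h$.

The three-surfaces of constant $t$ and $\chi$ have the metric
$dy^2+\tilde r^2d\Omega^2$, with $\tilde r=ab\chi$. Their null normals
are $n^{-1}\partial_t\pm(ab)^{-1}\sqrt{1-k\chi^2}\,\partial_\chi$, and by
(\ref{bprop}) their expansions are
\begin{equation}
\theta_\pm=\frac{2}{\tilde r}\left(\dot a\chi\pm\sqrt{1-k\chi^2}\right).
\end{equation}
One of these vanishes, for all $y$, exactly when $a\chi=r_A$. So the
apparent horizon of the brane bounds a marginal surface in every
page. On it $\tilde r=r_Ab$ and $\tilde r'^2=1+\mu^2\tilde r^2$, so its
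area is
\begin{equation}\label{Amu}
{\cal A}_\mu=A\int_0^{y_h}b^2dy
=4\pi\int_0^{r_A}\frac{\tilde r^2d\tilde r}{\sqrt{1+\mu^2\tilde r^2}},
\end{equation}
where $A=4\pi r_A^2$. The Bekenstein-Hawking entropy of (\ref{I}) is
\begin{equation}\label{Sh}
S_h=\frac{\gamma A}{4}+\frac14\int d\nu\,{\cal A}_\mu .
\end{equation}
It vanishes at $r_A=0$. Differentiating and comparing with (\ref{Fp}),
we find
\begin{equation}\label{dS}
\frac{dS_h}{dr_A}=2\pi r_AF'(X).
\end{equation}
For (\ref{FB}), integration and the definition (\ref{Geff}) give
\begin{equation}
S_h=\frac{2-\delta}{2+\delta}\,\frac{\pi r_A^{2+\delta}}{G_{\rm eff}}
=\left(\frac{A}{A_0}\right)^{1+\delta/2}.
\end{equation}
This is Barrow entropy, with the correct normalization.

The first law is now a consequence of the field equations. Since
$\dot X=2H(\dot H-k/a^2)$, Eqs. (\ref{F2}) and (\ref{dS}) give
\begin{equation}\label{dots}
\dot r_A=\frac{4\pi Hr_A^3(\rho+p)}{F'},\quad
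\dot S_h=8\pi^2Hr_A^4(\rho+p).
\end{equation}
Put $V=4\pi r_A^3/3$, $E=\rho V$ and $W=(\rho-p)/2$. The continuity
equation yields
\begin{equation}\label{FL}
\dot E-W\dot V=-4\pi Hr_A^3(\rho+p)\left(1-\frac{\dot r_A}{2Hr_A}\right).
\end{equation}
By (\ref{dots}) the right hand side equals $T_h\dot S_h$, where
\begin{equation}
T_h=-\frac{1}{2\pi r_A}\left(1-\frac{\dot r_A}{2Hr_A}\right)
\end{equation}
is the signed temperature used in \cite{Shey}.

Next we ask which entropies the action (\ref{I}) can produce. Given a
function $S_h(r_A)$ with $S_h(0)=0$, define
$f(X)=(2\pi r_A)^{-1}dS_h/dr_A$ at $r_A=X^{-1/2}$. By (\ref{Fp}) and
(\ref{dS}), the entropy is realized if and only if $f$ is a generalized
Stieltjes function of order $\lambda=1/2$. This means
$f(X)=\gamma+\int d\varrho(v)(X+v)^{-\lambda}$, with $\gamma\geq0$ and a
measure $\varrho\geq0$ on $[0,\infty)$ for which the integral converges.
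Sokal proved that these are precisely the smooth functions with
$(-1)^i\partial_X^j[X^{i+j+\lambda-1}f^{(i)}]\geq0$ for all integers
$i,j\geq0$ and all $X>0$ \cite{Sokal}. Hence $S_h$ arises from a weight
obeying (\ref{pos}) if and only if $f$ is smooth, not identically zero,
and
\begin{equation}\label{crit}
(-1)^i\frac{d^j}{dX^j}\left[X^{i+j-1/2}\frac{d^if}{dX^i}\right]\geq0,
\qquad i,j\geq0 .
\end{equation}
The weight is unique. Indeed $\gamma=f(\infty)$, and $f-\gamma$ is the
Laplace transform of the function
$\tau\mapsto(4\pi\tau)^{-1/2}\int d\nu\,e^{-\tau\mu^2}$. Two uses of the
uniqueness theorem for Laplace transforms then determine $\nu$.

One consequence concerns the local exponent
$\delta(r_A)\equiv d\ln F'/d\ln r_A$, which equals $\delta$ for Barrow
entropy. From (\ref{Fp}),
\begin{equation}\label{run}
\delta(r_A)=\frac{\int d\nu\,X(X+\mu^2)^{-3/2}}
{2\gamma+\int d\nu\,(X+\mu^2)^{-1/2}} .
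\end{equation}
Since $X\leq X+\mu^2$, we have $0\leq\delta(r_A)\leq1$ at every scale.
Together with the construction of section \ref{Action}, this proves
that \emph{the entropy (\ref{S}) is realized with positive weights if
and only if $0\leq\delta\leq1$}. This is the interval that Barrow
obtained from fractal geometry.

Barrow scaling does not depend on the symmetry of the horizon. Take
the weight (\ref{nu}) and any solution $(g,{\cal G}_\mu)$ with source
$T^a{}_b$. For $\lambda>0$, replace $g$ by $\lambda^2g$ and the metric of
page $\mu$ by $\lambda^2{\cal G}_{\lambda\mu}$. The bulk equations are
preserved. Changing variables in $\int\mu^{-\delta}d\mu$ shows that
(\ref{J}) holds with the source $\lambda^{\delta-2}T^a{}_b$. It also shows
that $S_h\to\lambda^{2+\delta}S_h$, while $A\to\lambda^2A$. So any
solution with a horizon of finite entropy belongs to a family along
which $S_h/A^{1+\delta/2}$ is constant. The constant may depend on the
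family.

\section{Barrow Cosmology from Finitely Many Pages\label{Finite}}

By uniqueness, the exact power law with $0<\delta<1$ needs a continuum
of pages. We now show that a discrete self-similar hierarchy, like
that of Barrow's spheres, is extremely close to it. Fix $s>0$ and take
\begin{equation}
\mu_j=\mu_0e^{js},\qquad G_j^{-1}=c\,s\,\mu_j^{1-\delta},\qquad j\in\mathbb Z .
\end{equation}
Write $F_B$ for the function (\ref{FB}). Then
$2F'=cX^{-\delta/2}s\sum_j\phi(\ln\mu_jr_A)$, with
$\phi(x)=e^{(1-\delta)x}(1+e^{2x})^{-1/2}$. The function $\phi$ and its
derivatives decay exponentially. By (\ref{B}) its Fourier transform at
frequency $q$ is $B(\delta+iq)$. Poisson summation gives
\begin{equation}\label{Poisson}
\frac{F'}{F_B'}=\sum_{l\in\mathbb Z}\frac{B(\delta+2\pi il/s)}{B(\delta)}
\,(\mu_0r_A)^{2\pi il/s}.
\end{equation}
For $0<x\leq1/2$, the product formula for the Gamma function yields
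\begin{equation}
\frac{|\Gamma(x+iq)|^2}{\Gamma(x)^2}
=\prod_{j\geq0}\left[1+\frac{q^2}{(x+j)^2}\right]^{-1}
\leq\frac{1}{\cosh\pi q}.
\end{equation}
Both Gamma functions in (\ref{B}) are of this type. The $l$th term of
(\ref{Poisson}) is therefore at most $2e^{-\pi^2|l|/s}$ in modulus, and
\begin{equation}\label{err1}
\left|\frac{F'}{F'_B}-1\right|\leq\frac{4}{e^{\pi^2/s}-1}
\end{equation}
for all $r_A$ and all $0<\delta<1$. Integration gives the same relative
bound for $F$ and for $S_h$. If successive curvature radii differ by a
factor of two, the bound is below $3\times10^{-6}$.

To reach a finite number of pages, keep those with
$\mu_-\leq\mu_j\leq\mu_+$, where $\mu_\pm$ belong to the sequence.
Replace the pages above $\mu_+$ by the brane term
$\gamma=\sum(2G_j\mu_j)^{-1}$. Replace those below $\mu_-$ by one flat
page of weight $\sum G_j^{-1}$. In $2F'$ this replaces
$(X+\mu_j^2)^{-1/2}$ by $\mu_j^{-1}$ or by $X^{-1/2}$, with errors at most
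$X/2\mu_j^3$ and $\mu_j^2/2X^{3/2}$ respectively. We sum these using
$s\sum_{j\geq1}e^{-\alpha js}\leq1/\alpha$. Relative to $F_B'$, the added
error is at most
\begin{equation}
\frac{1}{2B(\delta)}\left[\frac{(\mu_+r_A)^{-2-\delta}}{2+\delta}
+\frac{(\mu_-r_A)^{3-\delta}}{3-\delta}\right].
\end{equation}
Log-convexity of $\Gamma$ gives $B(\delta)\geq B(1/2)>3$. Hence, for
$\mu_+^{-1}\leq r_A\leq\mu_-^{-1}$,
\begin{equation}\label{err2}
\left|\frac{F'}{F'_B}-1\right|\leq\frac{4}{e^{\pi^2/s}-1}
+\frac{(\mu_+r_A)^{-2}+(\mu_-r_A)^2}{12}.
\end{equation}
So Einstein gravity on $O[\ln(1/\epsilon)\ln(r_2/\epsilon r_1)]$ pages
reproduces $dS_h/dr_A$ and the dynamical equation (\ref{F2}) with
relative error $\epsilon$, throughout $r_1\leq r_A\leq r_2$.

\section{Generalized Second Law and Emergence of Space\label{GSL}}

The other two results of \cite{Shey} follow from (\ref{dots}), for
every admissible weight. In an expanding universe with $\rho+p\geq0$,
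the inequality $F'>0$ gives $\dot r_A\geq0$. By (\ref{Amu}), the horizon
area is then non-decreasing in each page separately.

To include the fluid we follow \cite{SW,Shey}, and assume that it is in
equilibrium with the horizon at the temperature $T=-T_h$. The Gibbs
relation gives $T\dot S_m=4\pi r_A^2(\rho+p)(\dot r_A-Hr_A)$. Adding
$T\dot S_h$ we find
\begin{equation}
T(\dot S_h+\dot S_m)=\frac{8\pi^2Hr_A^5(\rho+p)^2}{F'}\geq0 .
\end{equation}
This implies the generalized second law whenever $T>0$. For Barrow
entropy $\dot r_A/2Hr_A=3(1+w)/(4-2\delta)$, where $w=p/\rho$, so the
condition is $w<(1-2\delta)/3$.

For the emergence of space, define
\begin{equation}
N_{\rm sur}=4\pi r_A^4F(X),\quad
N_{\rm bulk}=-\frac{16\pi^2}{3}r_A^4(\rho+3p).
\end{equation}
The second quantity is the usual equipartition number of the fluid
\cite{Pad}. Eqs. (\ref{F}) and (\ref{dots}) give
\begin{equation}\label{em}
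2\dot S_h=H(N_{\rm sur}-N_{\rm bulk}).
\end{equation}
For the Barrow weight, $N_{\rm sur}=4\pi r_A^{2+\delta}/G_{\rm eff}$. Then
(\ref{em}), multiplied by $r_A$, is the emergence law postulated in
\cite{Shey}.

\section{Perturbations and the First Law Without Symmetry\label{Pert}}

We now turn to questions that the thermodynamic derivation cannot
address. Take a de Sitter brane $\bar g_{ab}$ with $X=H^2$, and any
weight obeying (\ref{pos}). Then $n=b$, and $b$ depends only on $y$. A
vacuum perturbation of a page can be brought to the RS gauge
\cite{GT,GenS},
\begin{equation}
ds^2=dy^2+b^2(\bar g_{ab}+h_{ab})dx^adx^b ,
\end{equation}
where $h_{ab}$ is transverse and traceless, and the brane is moved to
$y=-\zeta_\mu(x)$. The bulk equation is
\begin{equation}\label{bulk}
b^2\Delta h_{ab}=-(b^4h'_{ab})',\qquad \Delta\equiv\Box-2H^2,
\end{equation}
with derivatives along the brane taken using $\bar g_{ab}$.

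We first show that the separate displacements $\zeta_\mu$ carry no
extra modes. Up to a diffeomorphism of the brane, page $\mu$ induces
the perturbation $h_{ab}(0)+2\kappa\zeta_\mu\bar g_{ab}$. The resulting
change of the Ricci scalar, $-6(\Box+4H^2)\kappa\zeta_\mu$, must be the
same for all pages. So $\kappa\zeta_\mu$ equals a common function
$\omega$, plus a solution of $(\Box+4H^2)\sigma=0$. For any such $\sigma$,
the vector field
\begin{equation}\label{res}
\xi^y=\sigma,\qquad \xi^a=\frac{b'}{H^2b}\nabla^a\sigma
\end{equation}
preserves the gauge, because $(b'/b)'=-H^2/b^2$. It shifts the brane by
$\sigma$, and changes $h_{ab}$ by
$2b'(H^2b)^{-1}(\nabla_a\nabla_b+H^2\bar g_{ab})\sigma$. This change is
transverse, traceless and square integrable with weight $b^2$. We may
therefore set $\kappa\zeta_\mu=\omega$ in all pages. The boundary values
$h_{ab}(0)$ then agree up to brane diffeomorphisms. Extending these
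independently of $y$, we make the boundary values equal.

On profiles $u_\mu(y)$ with a common boundary value $u(0)$, define
\begin{eqnarray}
\langle u,v\rangle&=&\gamma u(0)v(0)+\int d\nu\int_0^{y_h}b^2uv\,dy,
\label{norm}\\
Q(u,v)&=&\int d\nu\int_0^{y_h}b^4u'v'\,dy .\nonumber
\end{eqnarray}
We consider perturbations for which both forms are finite. For
solutions of (\ref{bulk}) this requires $b^4h'_{ab}\to0$ at $y_h$, since
otherwise $h_{ab}\sim b^{-3}$.

With a superscript $(1)$ denoting first order, we have
\begin{eqnarray}
(K^a{}_b-Kg^a{}_b)^{(1)}&=&-\tfrac12h'^a{}_b(0)-\kappa^{-1}{\cal D}^a{}_b\,\omega,
\nonumber\\
(G^a{}_b)^{(1)}&=&-\tfrac12\Delta h^a{}_b(0)-2{\cal D}^a{}_b\,\omega,\label{lin}
\end{eqnarray}
where ${\cal D}_{ab}=\nabla_a\nabla_b-\bar g_{ab}(\Box+3H^2)$. Let
$\tau_{ab}$ be a conserved first order source on the brane. By
(\ref{Fp}), the junction condition becomes
\begin{equation}\label{Jlin}
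-\frac{\gamma}{2}\Delta h_{ab}(0)-\frac12\int d\nu\,h'_{ab}(0)
-2F'{\cal D}_{ab}\omega=8\pi\tau_{ab}.
\end{equation}

Consider first $\tau_{ab}=0$. The trace of (\ref{Jlin}) gives
$(\Box+4H^2)\omega=0$, so $\omega$ is removed by (\ref{res}). There is no
radion. Eqs. (\ref{bulk}) and (\ref{Jlin}) now say that
$\langle v,\Delta h_{ab}\rangle=Q(v,h_{ab})$ for every profile $v$, and the
quadratic action is
\begin{equation}\label{I2}
I^{(2)}=\frac{1}{64\pi}\int\!\sqrt{-\bar g}
\left[\langle h^{ab},\Delta h_{ab}\rangle-Q(h^{ab},h_{ab})\right].
\end{equation}
The trace inequality bounds $u(0)^2$ by a multiple of
$\langle u,u\rangle+Q(u,u)$, so $Q$ is a closed non-negative form. The
squared graviton masses $m^2$ are the spectrum of the self-adjoint
operator that it defines.

The constant profile is a zero mode. By (\ref{Amu}) and (\ref{Sh}), its
norm is
\begin{equation}
\langle1,1\rangle=4S_h/A .
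\end{equation}
Thus the massless graviton couples with the Newton constant $A/4S_h$,
as it does for a single RS brane \cite{HMS}.

To bound the rest of the spectrum, let $u(0)=0$ and integrate
$(b^3u^2)'$ over one page. The end term vanishes along a sequence
$y\to y_h$, because $b$ has a simple zero and $b^2u^2$ is integrable.
Since $b'\leq-H$ by (\ref{bprop}),
\begin{eqnarray}
3H\int b^2u^2&\leq&3\int b^2|b'|u^2=2\int b^3uu'\nonumber\\
&\leq&2\left(\int b^2u^2\right)^{1/2}\left(\int b^4u'^2\right)^{1/2}.
\end{eqnarray}
Squaring and integrating over $\nu$ gives
$Q(u,u)\geq\frac94H^2\langle u,u\rangle$. The profiles with $u(0)=0$ form
a subspace of codimension one. By the min-max principle, the
spectral subspace below $9H^2/4$ has dimension at most one, and it is
spanned by the zero mode. We conclude that
\begin{equation}
m^2=0\qquad{\rm or}\qquad m^2\geq\tfrac94H^2 .
\end{equation}
This extends the gap found in \cite{GS} to every weight. The product
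(\ref{norm}) is positive, and all massive modes lie above the Higuchi
bound $m^2=2H^2$ \cite{Hig}. Hence no helicity is a ghost or a
tachyon.

Now restore the source. Integrating (\ref{bulk}) over a page gives
$h'_{ab}(0)=\Delta\int b^2h_{ab}\,dy$. Define the averaged perturbation
\begin{equation}
\hat h_{ab}=\langle1,h_{ab}\rangle+2F'\omega\,\bar g_{ab}.
\end{equation}
Comparing with the second line of (\ref{lin}), we see that (\ref{Jlin})
is
\begin{equation}\label{Ein}
(G^a{}_b)^{(1)}[\hat h]=8\pi\tau^a{}_b .
\end{equation}
This is the four-dimensional linearized Einstein equation for
$\hat h_{ab}$, with unit Newton constant.

The same field determines the entropy. Let ${\cal S}$ be the
bifurcation sphere of a static patch, and let ${\rm tr}$ be the trace
along it. The horizon in a page is $[0,y_h]\times{\cal S}$. It is
extremal and meets the brane orthogonally, and ${\cal S}$ is extremal in
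the brane. To first order the areas therefore change only through
the metric and the displacement $\omega/\kappa$ of the brane. From
(\ref{Sh}),
\begin{eqnarray}
4S_h^{(1)}&=&\oint_{\cal S}\left[\tfrac12{\rm tr}\langle1,h\rangle
+\left(2\gamma+\int\frac{d\nu}{\kappa}\right)\omega\right]\nonumber\\
&=&\frac12\oint_{\cal S}{\rm tr}\,\hat h=A^{(1)}[\hat h].
\end{eqnarray}
For every solution of (\ref{Ein}), the first law of Gibbons and Hawking
\cite{GH} states that $HA^{(1)}[\hat h]/8\pi=-E^{(1)}$. Here $E^{(1)}$ is
the energy of $\tau_{ab}$ in the static patch, measured with the
Killing vector of surface gravity $H$. Therefore
\begin{equation}
\frac{H}{2\pi}\,S_h^{(1)}=-E^{(1)} .
\end{equation}
With the weight (\ref{nu}), this is the first law for Barrow entropy
with a source of arbitrary shape and time dependence.

\section{Conclusions\label{Con}}

The Friedmann equations of Barrow cosmology were obtained in
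\cite{Shey} by assuming a deformed entropy and a first law. We have
derived the equations, the entropy and the first law from a single
covariant action, for any spatial curvature. The deformed entropy is
the ordinary area entropy of a horizon that continues into a scale
invariant family of pages. The inequalities (\ref{crit}) characterize
all entropies of this origin, and among power laws they allow exactly
Barrow's interval. A finite hierarchy of pages approximates the
dynamics with the explicit error (\ref{err2}). Around de Sitter space
the theory has one massless graviton, massive gravitons with
$m^2\geq9H^2/4$, and no ghost. There the first law holds without any
symmetry.

These results have limits. The theory is five-dimensional and
branched, and the restriction on $\delta$ is proved only within the
class (\ref{I}). We have not constructed black hole solutions or
studied local tests of gravity. For $\delta>0$ the limit $X\to0$ is
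singular, as it already is in (\ref{Fried}).

We have also not proved stability of scalar perturbations away from
de Sitter space. For the Barrow weight, the tensor
$Kg^a{}_b-K^a{}_b$ has the eigenvalues $3\kappa$ and
\begin{equation}
2\kappa+\kappa_t=\frac{3}{\kappa}
\left[\mu^2+\frac{1-\delta-w}{2-\delta}\,X\right].
\end{equation}
They are positive for every $\mu\geq0$ exactly when $w<1-\delta$. A
condition of this type enters the well-posedness theorem for the
Einstein equations with a prescribed boundary metric \cite{AA}. We
therefore expect, but have not shown, an instability for
$w>1-\delta$, which would affect the radiation era if $\delta>2/3$.
This question, and the growth of structure, can now be studied from
Eq. (\ref{J}).

\end{document}
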